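\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\def\P{\mathbb{P}}
\def\K{\mathbb{K}}
\def\O{\mathcal{O}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{On smooth curves in $\P^4$ and the Lefschetz properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
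We construct smooth irreducible arithmetically Cohen--Macaulay curves in $\P^4$ none of whose Artinian reductions has the Weak Lefschetz Property. This gives a negative answer to a question in the problem list of Juhnke-Kubitzke and Mir\'o-Roig. The $h$-vectors of such curves need not even be unimodal. In fact, every finite sequence of integers occurs as a string of consecutive differences in one of them, with arbitrarily large failure of maximal rank in all the corresponding degrees. The same holds in every codimension $c\ge 3$, and the bound on $c$ is sharp. We also obtain a level set of points in uniform position in $\P^3$ with a non-unimodal $h$-vector.
\end{abstract}

\maketitle

\section*{Introduction}

The study of a projective curve through the Hilbert function of its hyperplane section goes back to Castelnuovo. For an irreducible curve in characteristic zero, the general section is a set of points in uniform position \cite[Chapter III]{ACGH}. In $\P^3$ the consequences are completely understood. The $h$-vector of an integral arithmetically Cohen--Macaulay (ACM) space curve increases by one at each step, may then stay constant for a while, and then decreases strictly to zero \cite{GP,MR}. Moreover all its Artinian reductions have the Strong Lefschetz Property (SLP), as does every graded Artinian quotient of $\K[x,y]$ \cite[Proposition 4.4]{HMNW}.

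Much less is known in $\P^4$. Stanley conjectured that $h$-vectors of standard graded Cohen--Macaulay domains are log-concave \cite{St2}. Niesi and Robbiano found a domain with $h$-vector $(1,3,5,4,4,1)$ \cite{NR}, but the weaker conjecture of unimodality survived (see \cite[Conjecture 1.2]{FH}) until Ferroni disproved it recently by means of lattice polytopes \cite{Fe}. In codimension three, non-unimodal $h$-vectors were known for Artinian level algebras \cite{Za} and for reduced level sets of points \cite{Mi}. We know of no earlier example for a domain of that codimension. Indeed, the problem list \cite{JM} records as wide open the question whether every irreducible ACM curve in $\P^4$ has an Artinian reduction with the SLP. A positive answer would imply unimodality.

We show that the answer is negative, even for smooth curves and even for the Weak Lefschetz Property (WLP). The maximal minors of a general $4\times 6$ matrix, with three rows of linear forms and one row of forms of degree $8$, define a smooth ACM curve in $\P^4$ with $h$-vector
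$$(1,3,6,\ldots,55,\mathbf{66},\mathbf{63},\mathbf{64},63,60,55,48,39,28,21,15,10,6,3,1).$$
Our main result says that no restriction of a local nature holds at all. Given any integers $d_0,\ldots,d_{m-1}$, there are a smooth irreducible ACM curve in $\P^4$ and a degree $s$ with $h_{s+j}-h_{s+j-1}=d_j$ for all $j$ (see Theorem \ref{thm:main} and Corollary \ref{cor:curves}).

The method resembles that of Gondim and Zappal\`a \cite{GZ}. They express multiplication maps through mixed Hessians, and apply this to forms which are linear in one group of variables. For such forms the matrix has a zero block, and the defect is preserved when further pieces are attached. In \cite{GZ} these forms are dual generators of Gorenstein algebras. Here they are the equations of the curve, since a maximal minor is linear in the entries of the last row. The rows of low degree produce a zero block in a mixed Hessian, hence a kernel. Raising the degree of the last row leaves this block untouched and produces a cokernel. The curves themselves are classical. Their $h$-vectors were studied by Constantinescu and Mateev, who proved log-concavity in the level case \cite{CM}.

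The paper is organized as follows. The first section fixes notation. In the second we extend the Hessian criterion of \cite{MW,GZ} to several dual generators. The third section contains the determinantal construction. In the fourth we decide the WLP and unimodality for a two-parameter family of curves (see Theorem \ref{thm:family}). In the last section we attach blocks to the matrix to prove the main result, and we give the applications to higher codimension and to points in uniform position.

\section{Artinian reductions and the Lefschetz properties}

\subsection{Lefschetz properties}

Throughout, $\K$ is algebraically closed of characteristic zero. Let $A=\bigoplus_k A_k$ be a standard graded Artinian $\K$-algebra. We put
$$h_k=\dim A_k,\qquad \Delta h_k=h_k-h_{k-1},\qquad \sigma_k=\dim\{u\in A_k\mid uA_1=0\}.$$
The algebra is \emph{level} if only one of the socle dimensions $\sigma_k$ is nonzero.

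\begin{defin}
The algebra $A$ has the \emph{WLP} if for some $L\in A_1$ all the multiplication maps $\mu_L:A_{k-1}\to A_k$ have maximal rank. It has the \emph{SLP} if for some $L\in A_1$ all the maps $\mu_{L^{l-k}}:A_k\to A_l$, $k<l$, have maximal rank.
\end{defin}

The vector $(h_k)$ is \emph{unimodal} if no negative $\Delta h_k$ is followed by a positive $\Delta h_l$, $l>k$. The SLP implies the WLP, which implies unimodality.

\subsection{Artinian reductions}

Let $S=\K[x_0,\ldots,x_n]$ and let $X\subset\P^n$ be ACM of codimension $c$. An \emph{Artinian reduction} of $X$ is a quotient $A$ of $S/I_X$ by a regular sequence of $n+1-c$ linear forms. It is a quotient of a polynomial ring in $c$ variables, with the same graded Betti numbers as $S/I_X$. Therefore the numbers $h_k$ and $\sigma_k$ depend only on $X$. Precisely, $\sum_k h_kt^k$ is $(1-t)^{n+1-c}$ times the Hilbert series of $S/I_X$, and $\sigma_k$ is the number of summands $S(-k-c)$ in the last module of its minimal free resolution. We call $(h_k)$ the \emph{$h$-vector} of $X$.

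\begin{question}[{\cite[Question 3.3]{JM}}]\label{q:JM}
Does every irreducible ACM curve in $\P^4$ have an Artinian reduction with the SLP?
\end{question}

\section{Mixed Hessians of several forms}

Let $Q=\K[Z_1,\ldots,Z_c]$ act on $\K[z_1,\ldots,z_c]$ by $Z_i=\partial/\partial z_i$. By Macaulay duality, every graded Artinian quotient of $Q$ can be written as $A=Q/\ann(f_1,\ldots,f_\tau)$, where the forms $f_i$, of degrees $s_i$, minimally generate a $Q$-module $W$. The space $W_k$ is dual to $A_k$, and exactly $\sigma_k$ of the $f_i$ have degree $k$. For $L=\sum\lambda_iZ_i$ write $L^\perp=(\lambda_1,\ldots,\lambda_c)$.

\begin{defin}
Let $k<l$. The \emph{mixed Hessian} $\Hess_A^{k\to l}$ is the matrix $[\nu\alpha(f_i)]$. Its columns are indexed by the elements $\alpha$ of a basis of $A_k$. Its rows are indexed by the pairs $(i,\nu)$, where $s_i\ge l$ and $\nu\in Q$ is a monomial of degree $s_i-l$.
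\end{defin}

The entries are forms of degree $l-k$. For $\tau=1$ the next statement is the rank criterion of \cite[Section 2]{GZ}, and the proof rests on the same identity.

\begin{prop}\label{prop:hess}
The map $\mu_{L^{l-k}}:A_k\to A_l$ has the same kernel as the matrix $\Hess_A^{k\to l}(L^\perp)$.
\end{prop}

\begin{proof}
Let $u\in A_k$. The element $L^{l-k}u$ is zero if and only if it annihilates every $f_i$, that is, if and only if $\nu L^{l-k}u(f_i)=0$ for all pairs $(i,\nu)$ as above. Since $L^e(g)=e!\,g(L^\perp)$ for every form $g$ of degree $e$, this number equals $(l-k)!\,(\nu u(f_i))(L^\perp)$.
\end{proof}

In this language the familiar obstruction coming from the socle is a zero block.

\begin{cor}\label{cor:block}
For every $L\in A_1$, the map $\mu_L:A_{k-1}\to A_k$ satisfies
$$\dim\ker\mu_L\ge\sigma_{k-1},\qquad \dim\coker\mu_L\ge\sigma_{k-1}+\Delta h_k.$$
\end{cor}

\begin{proof}
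Let $W'\subset W_{k-1}$ be spanned by the derivatives of the $f_i$ with $s_i\ge k$. By minimality it has codimension $\sigma_{k-1}$. Choose a basis of $A_{k-1}$ whose first $\sigma_{k-1}$ elements vanish on $W'$. These elements annihilate every $f_i$ with $s_i\ge k$, so $\Hess_A^{k-1\to k}=[\,0\mid *\,]$ with $\sigma_{k-1}$ zero columns. The first inequality follows from Proposition \ref{prop:hess}, and the second from $\dim\coker\mu_L-\dim\ker\mu_L=\Delta h_k$.
\end{proof}

\section{A determinantal construction}

Let $n\ge4$, $p\ge0$ and $\rho\ge3$. We start from an exact sequence of vector bundles on $\P^n$
$$0\to\cG=\bigoplus_{i=1}^{p}\O(-g_i)\xrightarrow{\ N\ }\cB=\bigoplus_{j=1}^{p+\rho}\O(-b_j)\to\cE\to0,$$
in which every nonzero entry of $N$ has positive degree. We write $N$ as a matrix with $p$ rows. Choose integers $g_{p+1},\ldots,g_{p+\rho-2}$ larger than all the $b_j$. Let $\Phi$ be the matrix obtained from $N$ by adding $\rho-2$ rows, whose entry in position $(i,j)$ is a general form of degree $g_i-b_j$. Let $I\subset S$ be the ideal of maximal minors of $\Phi$ and let $X$ be the scheme it defines. With sums running over all the rows and columns of $\Phi$, put
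$$\delta=\sum_i g_i-\sum_j b_j,\qquad P(t)=\sum_j t^{b_j}-\sum_i t^{g_i}.$$
For a Laurent polynomial $P$ we write $\Lambda(P)=\frac12\big(P(t)^2-P(t^2)\big)$.

\begin{prop}\label{prop:det}
The scheme $X$ is an integral ACM variety of codimension $3$, with $I_X=I$. Its singular locus has codimension at least $8$ in $\P^n$, so $X$ is smooth if $n\le7$. Moreover:
\begin{enumerate}
\item $\displaystyle\sum_k\Delta h_k\,t^k=\frac{1-t^\delta\Lambda(P)}{(1-t)^2}$;
\item $\sigma_k$ is the number of pairs $i\le i'$ with $\delta+g_i+g_{i'}=k+3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cF=\bigoplus_{i>p}\O(-g_i)$. The added rows give a map $\cF\to\cB$, hence a map $\varphi:\cF\to\cE$ with the same cokernel as $\Phi$. As Fitting ideals depend only on the cokernel, $X$ is the scheme where $\varphi$ has rank at most $\rho-3$.

We use the standard Bertini argument. The space $V=\Hom(\cF,\cB)$ generates the bundle $\cF^\vee\otimes\cE$, so the evaluation map from $\P^n\times V$ to the total space of this bundle is smooth. Among matrices of size $(\rho-2)\times\rho$, those of rank at most $\rho-3$ form a variety of codimension $3$. It is smooth outside the locus of rank at most $\rho-4$, which is empty or of codimension $8$. By generic smoothness of the projection to $V$, the scheme $X$ has codimension at least $3$ and is smooth outside a closed set of codimension at least $8$ in $\P^n$.

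All the entries of $\Phi$ lie in the irrelevant ideal, so $I$ is proper. By \cite{EN}, a proper ideal of maximal minors of a matrix of this size has height at most $3$, and if equality holds the Eagon--Northcott complex resolves $S/I$. Hence $I$ has height $3$ and $S/I$ has the minimal free resolution
$$0\to\bigoplus_{i\le i'}S(-\delta-g_i-g_{i'})\to\bigoplus_{i,j}S(-\delta-g_i-b_j)\to\bigoplus_{j<j'}S(-\delta-b_j-b_{j'})\to S.$$
So $S/I$ is Cohen--Macaulay of dimension $n-2\ge2$. It follows that $I$ is saturated and $X$ is connected. By Serre's criterion $X$ is normal, hence integral.

Statement (2) is read from the last module of the resolution. For (1), put $B=\sum t^{b_j}$ and $G=\sum t^{g_i}$. The numerator of the Hilbert series is
$$1-t^\delta\left(\frac{B(t)^2-B(t^2)}2-B(t)G(t)+\frac{G(t)^2+G(t^2)}2\right)=1-t^\delta\Lambda(B-G).\qedhere$$
\end{proof}

\begin{rmk}\label{rmk:decouple}
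Suppose that $\min b_j=0$ and that all $g_i\ge1$, and let $a$ be the degree $g_i$ of the last row. Each minor is linear in the entries of that row. Increasing $a$ by one increases $\delta$ by one and does not change $P$ modulo $t^a$. By Proposition \ref{prop:det}, for $0\le j\le a-2$ the number $\sigma_{\delta+j-1}$ stays the same, while $\Delta h_{\delta+j}$ increases by one. Thus the two bounds in Corollary \ref{cor:block} can be controlled separately.
\end{rmk}

\section{Curves in $\P^4$ failing the WLP}

\begin{defin}
Let $r\ge1$ and $a\ge2$. We denote by $C_{r,a}\subset\P^4$ the curve defined by the maximal minors of a general $(r+1)\times(r+3)$ matrix with $r$ rows of linear forms and one row of forms of degree $a$.
\end{defin}

This is the case $p=0$, $\cB=\O^{r+3}$ of the previous section. So $C_{r,a}$ is smooth, irreducible and ACM, with $\delta=r+a$ and $P=r+3-rt-t^a$.

\begin{lema}\label{lema:hvector}
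For $C_{r,a}$ we have $\sigma_{\delta-1}=\binom{r+1}2$, $\Delta h_k=k+1$ for $0\le k<\delta$, and
$$\Delta h_{\delta+j}=\begin{cases}
a-1-\binom{r+2}2&\text{if } j=0,\\
a-r-2-2j&\text{if } 1\le j\le a-1,\\
j+1-2a&\text{if } a\le j\le 2a-1,\\
0&\text{if } j\ge2a.
\end{cases}$$
\end{lema}

\begin{proof}
The value of $\sigma_{\delta-1}$ counts the pairs of linear rows. Next,
$$\Lambda(P)=\tbinom{r+3}2-r(r+3)t+\tbinom{r+1}2t^2-(r+3)t^a+rt^{a+1}+t^{2a}.$$
After division by $(1-t)^2$, the first three terms contribute $\binom{r+3}2$ to the constant coefficient and $2r+3+3j$ to the coefficient of $t^j$, $j\ge1$. The next two contribute $-(r+3)-3(j-a)$ for $j\ge a$, and the last one contributes $j-2a+1$ for $j\ge2a$. By Proposition \ref{prop:det}, $\Delta h_{\delta+j}$ is $\delta+j+1$ minus these contributions.
\end{proof}

To show that the bounds of Corollary \ref{cor:block} are attained, we restrict the matrix to a line.

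\begin{lema}\label{lema:line}
Let $J\subset T=\K[x,y]$ be the ideal of maximal minors of a general $(r+1)\times(r+3)$ matrix with $r$ linear rows and one row of degree $a$. Then for all $j\ge0$
$$\dim(T/J)_{\delta+j}\le\max\{0,\,a-r-2-2j\}.$$
\end{lema}

\begin{proof}
Only finitely many $j$ matter, so by semicontinuity one example is enough. Put $v_1=\lfloor\delta/2\rfloor$ and $v_2=\lceil\delta/2\rceil$. Choose integers $0\le e_1,e_2,e_3\le v_1$ with sum $r$. On $\P^1$ the matrix
$$\begin{bmatrix}x^{v_1-e_1}&y^{v_1-e_2}&0\\0&x^{v_2-e_2}&y^{v_2-e_3}\end{bmatrix}$$
defines a surjection from $\cE=\bigoplus\O(e_i)$ to $\cQ=\O(v_1)\oplus\O(v_2)$, with kernel $\O(-a)$. The evaluation map $H^0(\cE)\otimes\O=\O^{r+3}\to\cE$ has kernel $\O(-1)^r$. Lifting $\O(-a)\to\cE$ to $\O^{r+3}$, we obtain a matrix of the required shape with cokernel $\cQ$. Its maximal minors span the image of $\bigwedge^2H^0(\cE)$ in $H^0(\bigwedge^2\cQ)=T_\delta$.

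Since $\bigwedge^2\cE=\bigoplus_{i<i'}\O(e_i+e_{i'})$ with $e_i\ge0$, the map $\bigwedge^2H^0(\cE)\otimes T_j\to H^0((\bigwedge^2\cE)(j))$ is onto, and $H^1((\bigwedge^2\cE)(j))=0$. The exact sequence
$$0\to\cQ(-a)\to\textstyle\bigwedge^2\cE\to\bigwedge^2\cQ\to0$$
now gives $(T/J)_{\delta+j}\simeq H^1(\cQ(j-a))$. As $v_2-v_1\le1$, this space has dimension $\max\{0,2a-2j-\delta-2\}$.
\end{proof}

\begin{thm}\label{thm:family}
Let $r\ge1$, $a\ge2$ and $\delta=r+a$.
\begin{enumerate}
\item The curve $C_{r,a}$ has an Artinian reduction with the WLP if and only if $a\le r+2$.
\item If $a\ge r+3$, then in every Artinian reduction, and for every $L$, the map $\mu_L:A_{\delta-1}\to A_\delta$ has a kernel of dimension at least $\binom{r+1}2$ and a cokernel of dimension at least $a-r-2$. For suitable $A$ and $L$ equality holds, and $\mu_L$ has maximal rank in all the other degrees.
\item The $h$-vector of $C_{r,a}$ is non-unimodal if and only if $r+5\le a\le\binom{r+2}2$.
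\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lema:hvector} we have $\sigma_{\delta-1}+\Delta h_\delta=a-r-2$. So Corollary \ref{cor:block} gives the lower bounds in (2), and the WLP fails for $a\ge r+3$.

Since the matrix is general, $x_3,x_4$ is a regular sequence on $S/I$. Let $A$ be the corresponding reduction and let $L=x_2$. Then $A/LA$ is the algebra $T/J$ of Lemma \ref{lema:line}. For $k<\delta$ the map $\mu_L:A_{k-1}\to A_k$ is injective, because $I$ is generated in degree $\delta$. Let $k=\delta+j$ with $j\ge0$. If $a-r-2-2j\le0$, the map is surjective by Lemma \ref{lema:line}. This completes (1). If $a-r-2-2j>0$ and $j\ge1$, the cokernel has dimension at most $\Delta h_k$, so the map is injective. Finally, for $j=0$ and $a\ge r+3$ the cokernel has dimension exactly $a-r-2$, and then the kernel has dimension $\binom{r+1}2$. This proves (2).

By Lemma \ref{lema:hvector}, the indices $j\ge1$ with $\Delta h_{\delta+j}>0$ form an initial segment, possibly empty. Hence unimodality fails exactly when $\Delta h_\delta<0$ and $\Delta h_{\delta+1}=a-r-4>0$, which is (3).
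\end{proof}

\begin{cor}
Question \ref{q:JM} has a negative answer, even for smooth curves and with the WLP in place of the SLP.
\end{cor}

\begin{ex}
The curve $C_{1,4}$ has degree $85$ and $h$-vector
$$(1,3,6,10,15,15,14,11,6,3,1).$$
Every Artinian reduction has a socle element in degree $4$, so no map $\mu_L:A_4\to A_5$ is bijective. The first non-unimodal member of the family is $C_{3,8}$, of degree $762$, whose $h$-vector is displayed in the Introduction. Its ideal has $15$ generators of degree $11$ with $18$ linear syzygies. This gives directly $h_{10}=66$, $h_{11}=78-15=63$ and $h_{12}=91-45+18=64$.
\end{ex}

\section{An inductive construction}

\subsection{Codimension three}

For $q\ge1$ let $N_q$ be the $q\times(q+n)$ matrix whose $i$-th row has $x_0,\ldots,x_n$ in the columns $i,\ldots,i+n$ and zeros elsewhere. At every point of $\P^n$ it is in echelon form with $q$ nonzero rows. So it defines an exact sequence
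$$0\to\O(-1)^q\to\O^{q+n}\to\cE_q\to0,$$
where $\cE_q$ is a vector bundle of rank $n$, a Schwarzenberger bundle. We attach one such block for each degree that we want to control.

\begin{lema}\label{lema:blocks}
Let $m\ge1$ and $q_0,\ldots,q_{m-1}\ge1$. Apply the construction of Section 3 to
$$\cE=\cE_1\oplus\bigoplus_{j=0}^{m-1}\cE_{q_j}(-m-j),$$
with its block diagonal presentation, choosing $g_i\ge2m$ for all the added rows. Put $y_j=q_j+n(j+1)$ and $\kappa=\binom n2-1$. Then, for $0\le j\le m-1$, we have $\sigma_{\delta+m+j-1}\ge q_j$ and
\begin{equation}\label{eq:delta}
\Delta h_{\delta+m+j}=\delta-\kappa(m+j)-\tbinom{n+1}2+2-y_j-n(y_0+\cdots+y_j).
\end{equation}
\end{lema}

\begin{proof}
All the $b_j$ are at most $2m-1$, so the construction applies. The first block has one row with $g_i=1$, and the block $\cE_{q_j}(-m-j)$ has $q_j$ rows with $g_i=m+j+1$. Pairing them in Proposition \ref{prop:det}(2) gives the bound on the socle.

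Modulo $t^{2m}$ we have $P\equiv P_1+t^mU$, where
$$P_1=n+1-t,\qquad U=\sum_{j=0}^{m-1}t^j\big(n+(1-t)q_j\big).$$
Therefore $\Lambda(P)\equiv\Lambda(P_1)+t^mP_1U \pmod{t^{2m}}$. Now $\Lambda(P_1)=\binom{n+1}2-(n+1)t+t^2$. So for $k\ge1$ the coefficient of $t^k$ in $\Lambda(P_1)/(1-t)^2$ is $\binom n2k+\binom{n+1}2-1$. On the other hand,
$$\frac{P_1}{1-t}=1+\frac n{1-t},\qquad \frac U{1-t}\equiv\sum_{j=0}^{m-1}y_jt^j\pmod{t^m}.$$
Hence the coefficient of $t^j$ in $P_1U/(1-t)^2$ is $y_j+n(y_0+\cdots+y_j)$. By Proposition \ref{prop:det}(1), subtracting both contributions from $\delta+m+j+1$ gives \eqref{eq:delta}.
\end{proof}

\begin{thm}\label{thm:main}
Let $n\ge4$, and let $d_0,\ldots,d_{m-1}$ and $M$ be arbitrary integers. There are an integral ACM variety $X\subset\P^n$ of codimension $3$, smooth outside a set of codimension at least $8$ in $\P^n$, and an integer $s$ such that
$$h_{s+j}-h_{s+j-1}=d_j\quad\text{and}\quad\sigma_{s+j-1}\ge M\qquad\text{for } 0\le j\le m-1.$$
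\end{thm}

\begin{proof}
Let $y$ be a large integer. Put $y_{m-1}=y$ and define, by descending induction on $j\ge1$,
$$y_{j-1}=(n+1)y_j+\kappa+d_j-d_{j-1}.$$
Then put
$$q_j=y_j-n(j+1),\qquad \delta_0=d_0+\kappa m+\tbinom{n+1}2-2+(n+1)y_0.$$
As $y\to\infty$ we have $y_j=(n+1)^{m-1-j}y+O(1)$. So for large $y$ all the $q_j$ are at least $\max\{1,M\}$, and $\sum_jq_j\le2y_0$.

We claim that the added rows in Lemma \ref{lema:blocks} can be chosen so that $\delta=\delta_0$. Their number is $\rho-2=n(m+1)-2$, which does not depend on $y$, and
$$\delta=1+\sum_{j=0}^{m-1}\big(q_j-n(m+j)\big)+\sum_{i>p}g_i.$$
So the value required for $\sum_{i>p}g_i$ is at least
$$\delta_0-1-2y_0=(n-1)y_0+O(1).$$
For large $y$ this exceeds $2m(\rho-2)$, and the required value is a sum of $\rho-2$ integers $g_i\ge2m$. This proves the claim.

Let $X$ be the resulting variety and let $s=\delta+m$. By \eqref{eq:delta} and the choice of $\delta_0$ we have $\Delta h_s=d_0$. For $1\le j\le m-1$, the same formula gives
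$$\Delta h_{s+j}-\Delta h_{s+j-1}=y_{j-1}-(n+1)y_j-\kappa=d_j-d_{j-1}.$$
Hence $\Delta h_{s+j}=d_j$ for all $j$. The remaining assertions follow from Lemma \ref{lema:blocks} and Proposition \ref{prop:det}.
\end{proof}

The variety $X$ is nondegenerate, since its ideal starts in the large degree $\delta$. For $4\le n\le7$ it is a smooth curve, surface, threefold or fourfold.

\subsection{Curves of arbitrary codimension}

\begin{cor}\label{cor:curves}
Let $c\ge3$, and let $d_0,\ldots,d_{m-1}$ and $M$ be arbitrary integers. There are a smooth irreducible nondegenerate ACM curve $C\subset\P^{c+1}$ and an integer $s$ such that, for $0\le j\le m-1$:
\begin{enumerate}
\item $h_{s+j}-h_{s+j-1}=d_j$;
\item in every Artinian reduction $A$ of $C$, and for every $L\in A_1$, both the kernel and the cokernel of $\mu_L:A_{s+j-1}\to A_{s+j}$ have dimension at least $M$.
\end{enumerate}
In particular, the $h$-vector of such a curve can have arbitrarily many valleys.
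\end{cor}

\begin{proof}
Put $e=c-3$ and $M'=M+\max_j|d_j|$. Define integers $d'_0,\ldots,d'_{m+e-1}$ by $d'_j=0$ for $j<e$ and by the unitriangular system
$$\sum_{i=0}^e\binom ei d'_{j+e-i}=d_j,\qquad 0\le j\le m-1.$$
Apply Theorem \ref{thm:main} with $n=c+1$ to the $d'_j$ and $M'$, obtaining $X$ and an integer $s'$. Let $C$ be the intersection of $X$ with $e$ general quadrics.

The quadrics form a regular sequence on $S/I_X$, so $C$ is a nondegenerate connected ACM curve. It avoids the singular locus of $X$, which has dimension at most $c-7<e$. By Bertini's theorem $C$ is smooth, hence irreducible.

The minimal resolution of $C$ is the tensor product of that of $X$ with the Koszul complex of the quadrics. So the $h$-polynomial is multiplied by $(1+t)^e$, and the socle degrees increase by $e$. With $s=s'+e$ this gives (1), and also $\sigma_{s+j-1}\ge M'$. Now (2) follows from Corollary \ref{cor:block}. For the last assertion take $d_j=(-1)^j$.
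\end{proof}

The hypothesis $c\ge3$ cannot be weakened, because for $c\le2$ every Artinian reduction has the SLP \cite[Proposition 4.4]{HMNW}.

\subsection{Points in uniform position}

A finite set of points is in \emph{uniform position} if any two of its subsets with the same cardinality have the same Hilbert function. The general hyperplane section of an irreducible curve has this property \cite[Chapter III, \S1]{ACGH}. If the curve is ACM, the Artinian reductions of the section are Artinian reductions of the curve.

\begin{cor}
For every $c\ge3$, the conclusions (1) and (2) of Corollary \ref{cor:curves} hold for suitable sets of points in uniform position in $\P^c$.
\end{cor}

For points one can also remove the socle in low degree. The next result adds uniform position to Migliore's examples of non-unimodal level sets of points \cite{Mi}.

\begin{cor}\label{cor:level}
There is a level set of $13908$ points in uniform position in $\P^3$ with the non-unimodal $h$-vector
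$$(1,3,6,\ldots,741,780,805,816,813,814).$$
\end{cor}

\begin{proof}
Let $C\subset\P^4$ be defined by a general $4\times6$ matrix with rows of degrees $3,3,3,30$. In Proposition \ref{prop:det} we have $\delta=39$ and $\Lambda(P)\equiv15-18t^3\pmod{t^6}$. Hence $h_k=\binom{k+2}2$ for $k\le38$, and $\Delta h_{39},\ldots,\Delta h_{42}$ are $25,11,-3,1$. Moreover $\sigma_k=0$ for $k<42$.

Let $Y$ be a general hyperplane section of $C$. It imposes $h_0+\cdots+h_{42}=13908$ conditions on forms of degree $42$. Choose a subset $Y'$ of $13908$ points imposing independent conditions in that degree. Then $Y'$ is in uniform position, and $I_{Y'}$ agrees with $I_Y$ in degree $42$. The two ideals also agree in lower degrees, as one sees by multiplying by powers of a linear form $\ell$ that vanishes nowhere on $Y$.

Let $A$ be the reduction of $Y$ modulo $\ell$. The reduction of $Y'$ has length $13908$ and agrees with $A$ up to degree $42$, so it equals $A/\bigoplus_{k>42}A_k$. This algebra has the stated Hilbert function, and it has no socle below degree $42$.
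\end{proof}

\begin{rmk}
The curves above that fail the WLP are not level. We do not know whether Question \ref{q:JM} has a positive answer for level curves.
\end{rmk}

\end{document}
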